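# Long time tails in the current-current correlation function of the two dimensional electron gas in a random magnetic field, beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional degenerate electron gas in a perpendicular gaussian random magnetic field of arbitrary strength and screening length. The electrons have $N$ orbitals per lattice site and are also scattered by static impurities. Starting from the Kubo formula, without assuming diffusion or discarding diagrams, we prove that the transverse current-current correlation function at nonzero wave vector has a positive $t^{-1}$ tail, in the sense of Laplace transforms. The conductivity therefore grows logarithmically at low frequency. The amplitude is determined exactly by the structure factor of the equilibrium currents. At zero wave vector this tail is absent, and the sum of all interference corrections is at most of two-loop order, up to logarithms. The results hold for large $N$, up to times of order $\exp(cN^{1/10})$.

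---

The two-dimensional electron gas in a static random magnetic field is a basic model of transport near the half-filled Landau level [1]. Łusakowski and Turski [2] asked whether its current-current correlation function has long time tails. Assuming a diffusive density propagator and summing one class of diagrams, they obtained a $t^{-1}$ tail and a logarithmically divergent conductivity.

Later work went against this conclusion. Wilke *et al* [3] found that, to lowest order in the field, the vertex parts cancel and leave a $t^{-2}$ tail of the kind known from mode coupling theory [4]. Gornyi, Mirlin and Wölfle [5] treated the one-diffuson diagrams order by order. They identified the coefficient of the logarithm with the correlator of equilibrium currents at zero wave vector, and showed that it vanishes. The only remaining logarithm is two-loop weak localization [5,6]. These are perturbative results for the conductivity at zero wave vector. On the rigorous side, Lai and Yang [7] proved quantum diffusion up to stretched exponential scales for planar random band matrices. Their theorems concern neither magnetic fields nor current correlations.

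In this paper we show that the $t^{-1}$ tail does exist at nonzero wave vector. We find its amplitude to all orders in the field and bound all corrections to it. The same argument proves the cancellation at zero wave vector non-perturbatively.

We consider spinless fermions on the square lattice, with $N$ orbitals per site [8]. With $\hbar=1$ the Hamiltonian is

$$H=h\otimes 1_N+\bigoplus_xV_x,\qquad h=-\sum_{e=(x,y)}\big(e^{iA_e}|y\rangle\langle x|+{\rm h.c.}\big),\tag{1}$$

where the bonds $e$ point right or up. Plaquettes are labelled by their lower left corners. The fluxes $B={\rm curl}\,A$ are gaussian, with zero mean and spectral density

$$\gamma\,\frac{\hat q^2}{\hat q^2+\mu^2},\qquad \hat q_i=2\sin(q_i/2).\tag{2}$$

This is the lattice form of the ensemble of [2], with screening length of order $1/\mu$. The impurity potentials belong to the Lorentzian ensemble [9],

$$V_x=-i\Gamma(1+u_x)(1-u_x)^{-1},\tag{3}$$

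where the $u_x$ are independent Haar distributed matrices in $U(N)$. A short-range potential added to the random field is also the setting of the quantum calculation in [3]. The operator $H$ is self-adjoint, and there is no dephasing.

Let $j_e=\partial H/\partial A_e$, and write $j_x$ for the current on the horizontal bond starting at $x$. Put $G=(E+i\eta-H)^{-1}$ and $Y=i(G-G^*)$. In units of $e^2/h$, the Kubo formula for $\sigma_{xx}$ reads

$$\sigma(k,\eta)=\tfrac12\sum_x\cos(k\cdot x)\;\mathbb E\,{\rm tr}\,(j_0Yj_xY).\tag{4}$$

Since $Y=\int dt\,e^{i(E-H)t-\eta|t|}$, this is the Laplace transform, at $2\eta$, of the current-current correlation function resolved at energy $E$. A tail $T/t$ corresponds to $\sigma(k,\eta)-\sigma(k,\lambda\eta)\to T\ln\lambda$. We use the word "tail" in this sense.

In a fixed field, the impurity-averaged Green's function of one orbital is $g=(E+i\Gamma-h)^{-1}$. The equilibrium current per orbital and unit energy is $I_x/2\pi$. We define

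$$I_x={\rm tr}\,[\,j_x\,i(g-g^*)],\qquad \mathcal S(k)=\sum_x\cos(k\cdot x)\,\mathbb E\,I_0I_x .\tag{5}$$

Our result is the following.

*Fix $E$, $\Gamma>0$, $\gamma>0$ and $\mu\ge0$. There are positive constants $\sigma_0,\delta,c,C$ such that the following holds whenever $N$ is a power of two, $0<\eta\le\frac12$ and $\Lambda:=\ln(N/\eta)\le cN^{1/10}$. At zero wave vector,*

$$|\sigma(0,\eta)-N\sigma_0|\le C\big(N\eta^{\delta}+\Lambda^{11}/N\big).\tag{6}$$

*For every $k$ and every $\lambda>1$, as $\eta\to0$ within this range,*

$$\frac{\sigma(k,\eta)-\sigma(k,\lambda\eta)}{N}\to\frac{\mathcal S(k)}{4\pi\sigma_0}\ln\lambda,\qquad \frac{\sigma(k,\eta)}{N\ln(1/\eta)}\to\frac{\mathcal S(k)}{4\pi\sigma_0}.\tag{7}$$

*If $\hat k_y=0$, then $\mathcal S(k)=0$. Otherwise $\mathcal S(k)>0$ for all but finitely many $E$.*

The proof has two parts. We first evaluate the ladder diagrams to all orders in the magnetic field, and then bound the sum of all other contributions. Below, $c$, $C$ and $\delta$ may change from line to line.

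We begin with the ladder diagrams, for which one orbital suffices. For a real bond field $a$ put $J_a=\sum_ea_ej_e$. With $g=(E+i\eta+i\Gamma-h)^{-1}$, define

$$\begin{gathered}s=1-2i\Gamma g,\quad w_{xy}=|s_{xy}|^2,\quad Y_0=i(g-g^*),\quad \nu_x=(Y_0)_{xx},\\ \alpha_x=2\Gamma(gJ_ag^*)_{xx},\qquad \beta_x=2\Gamma(g^*J_ag)_{xx}.\end{gathered}\tag{8}$$

The bubble and the ladder together give the quadratic form

$$\mathcal E_0(a)={\rm tr}\,(J_aY_0J_aY_0)+2\big(\beta,(1-w)^{-1}\alpha\big).\tag{9}$$

Let $\sigma_L(k,\eta)$ be the result of using the kernel of this form in (4).

Set $\eta=0$ for the moment, so that $s$ is unitary, and put $K=1-w$. Gauge invariance, $J_{\nabla f}=i[f,h]$, gives the Ward identity $2\Gamma gJ_{\nabla f}g^*=sfs^*-f$. Together with $g^*=s^*g$, it yields

$$\alpha(\nabla f)=-Kf,\qquad\beta(\nabla f)=K^Tf,\qquad \beta(a)-\alpha(a)=2\nabla^*D_+a,\tag{10}$$

where $(a',D_+a)=\frac12{\rm tr}(J_{a'}Y_0J_aY_0)$. Since $c\le Y_0\le C$, both $D_+$ and $\nu$ are bounded above and below, whatever the field.

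The slow mode is excited by $\frac12(\alpha+\beta)$, whose sum over all sites is ${\rm tr}(J_aY_0)$. Expand $Y_0$ in Chebyshev polynomials of $h$. The term of degree $m$ has norm at most $Ce^{-cm}$. Its contribution to ${\rm tr}(J_aY_0)$ is the derivative of a sum over closed loops of length at most $m+1$, so it has the form $\sum_xM^{(m)}_x({\rm curl}\,a)_x$.

To evaluate $M_x^{(m)}$, restrict $h$ to a square of side $Cm$ around $x$ and take for $a$ a string from $x$ to the boundary. This gives $|M^{(m)}_x|\le Cme^{-cm}$. Thus $M_x=\sum_mM_x^{(m)}$ is a bounded local magnetization, and $I_x=M_x-M_{x-(0,1)}$.

Now pair $\frac12(\alpha+\beta)$ with a test function $f$. In the contribution of a bond $e$, replace $f$ by its value at the starting point of $e$, and write the difference as a sum of $\nabla f$ along a shortest path. The main term is $\sum_xM_x\,{\rm curl}(fa)_x$, which equals $(f,M\,{\rm curl}\,a)$ up to terms containing $\nabla f$. Collect all gradient terms as $-(\nabla f,D_-a)$ and put $D=D_++D_-$. Then

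$$\alpha=\rho-\nabla^*Da,\quad \beta=\rho+\nabla^*(D_+-D_-)a,\quad \rho=M\,{\rm curl}\,a,\quad K=\nabla^*D\nabla .\tag{11}$$

Reversing the field transposes $h$. Hence $M$ and $D_-$ are odd in $B$, while $\nu$ and $D_+$ are even. By (10), $\nabla^*(D_-+D_-^T)\nabla=0$.

The Chebyshev expansion also shows that the kernel of $D$ decays exponentially. The derivatives $\partial_y=\partial/\partial B_y$ of $M$, $\nu$ and $D$ decay exponentially with the distances of their arguments from $y$. Indeed, each term is a trigonometric polynomial in nearby fluxes, to which Bernstein's inequality applies. The gaussian Poincaré and concentration inequalities give

$${\rm Var}\,F\le\gamma\sum_y\mathbb E|\partial_yF|^2,\qquad\Big\|\sum_xf_xM_x\Big\|_{L^p}\le C_p\|f\|_{\ell^2}.\tag{12}$$

Since the covariance of $B$ is summable, gaussian interpolation shows that the covariance of $M$ is summable too. Its Fourier transform $\mathcal S_M$ is therefore continuous, and $\mathcal S(k)=\hat k_y^2\,\mathcal S_M(k)$.

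For $\eta>0$ we have $(1-w)_{xy}=2\Gamma\nu_x\delta_{xy}-4\Gamma^2|g_{xy}|^2$. It follows that (9) is given by the $\eta=0$ expressions at width $\Gamma+\eta$, with $K$ replaced by $K+2\eta(1+\eta/\Gamma)\nu$.

Take now $a=\kappa e^{ik\cdot x}$ with a constant vector $\kappa$. In (4), $\kappa=(1,0)$. All fields are then stationary up to the phase $e^{ik\cdot x}$, and we use the scalar product $(f,f')=\mathbb E\,\overline{f(0)}f'(0)$. Put

$$\epsilon=2\eta,\qquad\nabla_\epsilon=(\sqrt\epsilon,\nabla),\qquad\mathcal G_\epsilon=(K+\epsilon\nu)^{-1},\qquad\phi_\epsilon=\mathcal G_\epsilon\alpha .$$

The form of $K+\epsilon\nu$ is bounded and coercive in the norm $\|\nabla_\epsilon f\|$. We may write $\rho=\nabla_\epsilon^*F$ with $F=\nabla_\epsilon(\epsilon-\Delta)^{-1}\rho$, and (12) gives $\|F\|_{L^p}^2\le C_p\ln(2/\epsilon)$. Hence $\sigma_L\le C\ln(2/\epsilon)$. Changing the width by $\eta$ changes $M$, $\nu$ and $D$ by $O(\eta)$, so

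$$\sigma_L(k,\eta)=(a,D_+a)+{\rm Re}\,(\beta,\phi_\epsilon)+O(\eta^{1/3}).\tag{13}$$

We analyse (13) with the variance method of stochastic homogenization [10]. We need three elliptic estimates. For some $p>2$,

$$\|\nabla_\epsilon\phi_\epsilon\|^2_{L^p}\le C\ln\frac2\epsilon,\qquad\sum_y|\nabla_\epsilon\mathcal G_\epsilon(0,y)|^2\le C\ln\frac2\epsilon,\qquad\mathcal G_\epsilon(0,y)\le\frac C\epsilon e^{-c\sqrt\epsilon|y|}.\tag{14}$$

The second is the energy estimate. The third holds because coercivity survives conjugation by $e^{c\sqrt\epsilon|y|}$.

The first follows by the argument of Meyers [11]. Let $\Pi$ be the orthogonal projection onto the range of $\nabla_\epsilon$. By the Marcinkiewicz multiplier theorem it is bounded on $\ell^4$, uniformly in $\epsilon$. For small $\tau>0$, the operator $\Pi[1-\tau(\nu\oplus D)]\Pi$ is a strict contraction on $\ell^2$, and by interpolation also on some $\ell^p$ with $p>2$. Its Neumann series bounds $\nabla_\epsilon\mathcal G_\epsilon\nabla_\epsilon^*$ on $\ell^p$. Averaging over large boxes transfers this bound to stationary fields.

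Let $\bar\nu=\mathbb E\nu_0$, $\bar{\mathcal G}_\epsilon=(\epsilon\bar\nu-\sigma_0\Delta)^{-1}$ and $\bar\phi_\epsilon=\bar{\mathcal G}_\epsilon\rho$. The constant $\sigma_0>0$ will be fixed by the case $k=0$, in which $\bar\phi_\epsilon=0$. Differentiating the equation for $\phi_\epsilon$ gives

$$\partial_y\phi_\epsilon=\mathcal G_\epsilon\big[\partial_y\rho-\nabla^*(\partial_yD)(a+\nabla\phi_\epsilon)-\epsilon(\partial_y\nu)\phi_\epsilon\big].$$

By (12), the variance of $\phi_\epsilon(0)-\bar\phi_\epsilon(0)$ is at most

$$C\|{\rm curl}\,a\|^2\,\Omega_\epsilon+C\,\mathbb E\sum_y|\nabla_\epsilon\mathcal G_\epsilon(0,y)|^2W_y,$$

where

$$\Omega_\epsilon=\sum_y\mathbb E|\mathcal G_\epsilon(0,y)-\bar{\mathcal G}_\epsilon(0,y)|^2,\qquad W_y=\sum_{y'}e^{-c|y-y'|}\big(1+|\nabla_\epsilon\phi_\epsilon(y')|^2\big).$$

By (14), only $|y|\le y_0=C\epsilon^{-1/2}\ln(2/\epsilon)$ matters in the sum, and $\mathbb E\max_{|y|\le y_0}W_y\le Cy_0^{4/p}\ln(2/\epsilon)$. Since $p>2$, the second term is $O(\epsilon^{\delta-1})$.

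The mean is also small. For $k\ne0$ we have $\mathbb E\bar\phi_\epsilon=0$ and $|\mathbb E\phi_\epsilon(0)|\le C_k\|\nabla\phi_\epsilon\|$. For $k=0$ the equation gives $\mathbb E\,\nu\phi_\epsilon=0$, so the mean is bounded by a constant times the standard deviation. In both cases,

$$\epsilon\|\phi_\epsilon-\bar\phi_\epsilon\|^2\le C_k\epsilon^\delta+C\|{\rm curl}\,a\|^2\,\epsilon\,\Omega_\epsilon.\tag{15}$$

Consider first $k=0$, and write $\chi_\epsilon$ for $\phi_\epsilon$. Here ${\rm curl}\,a=0$, so $\epsilon\|\chi_\epsilon\|^2\le C\epsilon^\delta$. For $1\le\lambda\le2$, the energy estimate gives

$$\|\nabla(\chi_\epsilon-\chi_{\lambda\epsilon})\|\le C\sqrt\epsilon\,\|\chi_{\lambda\epsilon}\|.$$

Thus $\nabla\chi_\epsilon$ converges at a power rate to a limit $\nabla\chi$. The flux $\mathcal F=D(\kappa+\nabla\chi)$ satisfies $\nabla^*\mathcal F=0$. Using $\mathbb ED_-=0$ and the fact that $\nabla^*(D_-+D_-^T)$ annihilates gradients, we obtain from (13)

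$$\sigma_L(0,\eta)=(\kappa,\mathcal F)+O(\eta^\delta),\qquad(\kappa,\mathcal F)=\big(\kappa+\nabla\chi,D_+(\kappa+\nabla\chi)\big)=\sigma_0|\kappa|^2 .\tag{16}$$

The last equality follows from invariance under rotation by $\pi/2$, and it defines $\sigma_0$. Since $D_+\ge c$, we have $\sigma_0>0$.

For $k\neq0$ we must show that

$$\epsilon\,\Omega_\epsilon=\epsilon\int\frac{d^2q}{(2\pi)^2}\,\big\|(\mathcal G_\epsilon-\bar{\mathcal G}_\epsilon)e_q\big\|^2\to0,\qquad e_q=e^{iq\cdot x}.\tag{17}$$

By coercivity, $\mathcal G_\epsilon=\bar{\mathcal G}_\epsilon^{1/2}Q\,\bar{\mathcal G}_\epsilon^{1/2}$ with $\|Q\|\le C$. The Cauchy–Schwarz inequality for the trace per site then bounds the contribution of $|q|>\kappa_0\sqrt\epsilon$ by

$$C\epsilon\Big[\int_{|q|>\kappa_0\sqrt\epsilon}\frac{d^2q}{(\epsilon+\hat q^2)^2}\int\frac{d^2q}{(\epsilon+\hat q^2)^2}\Big]^{1/2}\le\frac C{\kappa_0}.$$

For $q=\sqrt\epsilon\,\kappa$ with $\kappa$ fixed, use the trial function $f=e_q(1+i\sqrt\epsilon\,\chi_\epsilon)$. Since $\sqrt\epsilon\|\chi_\epsilon\|\to0$ and $\nabla^*\mathcal F=0$,

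$$(K+\epsilon\nu)f=\epsilon\,e_q\,\Theta+\nabla_\epsilon^*F_\epsilon,\qquad\|F_\epsilon\|=o(\sqrt\epsilon).$$

Here $\Theta$ is $\nu$ plus the sum of $\kappa_i\mathcal F_i$ over the two incoming bonds. It is stationary, with mean $\bar\nu+\sigma_0|\kappa|^2$. By ergodicity, the spectral measure of $\Theta-\mathbb E\Theta$ has no atom at zero, so this fluctuating part can be absorbed into $F_\epsilon$. Therefore

$$\epsilon\,\mathcal G_\epsilon e_q=\frac{e_q}{\bar\nu+\sigma_0|\kappa|^2}+o(1).$$

The same is true of $\bar{\mathcal G}_\epsilon$. Dominated convergence on $|\kappa|\le\kappa_0$, followed by $\kappa_0\to\infty$, proves (17).

We can now extract the tail. By (15) and (17), $\phi_\epsilon=\bar\phi_\epsilon+o(\epsilon^{-1/2})$. Reversing the field gives the same statement for $\mathcal G_\epsilon^T\beta$. The resolvent identity yields

$$(\beta,\phi_\epsilon-\phi_{\lambda\epsilon})=(\lambda-1)\,\epsilon\,(\bar\phi_\epsilon,\nu\,\bar\phi_{\lambda\epsilon})+o(1).$$

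By (12), the stationary field $\epsilon\,\bar\phi_\epsilon^{\,*}\,\bar\phi_{\lambda\epsilon}$ is bounded in $L^2$, and its gradient tends to zero. By ergodicity, $\nu-\bar\nu$ is an $L^2$ limit of divergences, so $\nu$ may be replaced by $\bar\nu$. We arrive at

$$\begin{aligned}\sigma_L(k,\eta)-\sigma_L(k,\lambda\eta)&=\int\frac{d^2q}{(2\pi)^2}\frac{(\lambda-1)\,\epsilon\bar\nu\;\hat k_y^2\,\mathcal S_M(q-k)}{(\epsilon\bar\nu+\sigma_0\hat q^2)(\lambda\epsilon\bar\nu+\sigma_0\hat q^2)}+o(1)\\&\to\frac{\mathcal S(k)}{4\pi\sigma_0}\ln\lambda .\end{aligned}\tag{18}$$

Summing over dyadic scales gives $\sigma_L/\ln(1/\eta)\to\mathcal S(k)/4\pi\sigma_0$.

To see that the amplitude is positive, let $|E|\to\infty$. The shortest loops give

$$M_x=4\,{\rm Im}\,(E+i\Gamma)^{-4}\,\sin B_x+O(|E|^{-7}),$$

where the leading coefficient is of order $|E|^{-5}$ and the remainder is local. If $C_x$ is the covariance of $B$, the covariance of $\sin B$ is $e^{-C_0}\sinh C_x$. All powers of $C_x$ are positive definite, so its Fourier transform is at least $e^{-C_0}$ times (2). Hence $\mathcal S_M(k)>0$ for $k\ne0$ and large $|E|$. Since $\mathcal S_M(k)$ is real analytic in $E$, it has only finitely many zeros.

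We turn to the contributions left out of (9). Consider a square sample with free boundaries and side between $1/\eta$ and $e^{10\Lambda}$. For every fixed magnetic field and every real $a$, we shall prove that the impurity average satisfies

$$\big|\mathbb E_V\,{\rm tr}(J_aYJ_aY)-N\mathcal E_0(a)\big|\le C\Lambda^{11}N^{-1}\,\mathcal E_0(a)+e^{-\Lambda}\|a\|_{\ell^2}^2 .\tag{19}$$

The form (9) describes a sample with a voltage probe [12] on every orbital. We close these probes with reflecting stubs [13], a few channels at a time and in random order. The use of a random order and of martingales is borrowed from approximate gaussian elimination for graph Laplacians [14].

Let $n$ be a power of two, to be fixed later, and split the orbitals of each site into blocks of size $n$. Write $u_x=v_xu_x^0$, where $u^0_x$ is Haar distributed and $v_x$ is block diagonal with independent Haar blocks. At each stage a set $O$ of blocks is open, and the state is a matrix

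$$\mathbb G=\begin{pmatrix}G&L\\R&S\end{pmatrix},\qquad\text{initially}\quad\begin{pmatrix}g&-i\sqrt{2\Gamma}\,g\\ \sqrt{2\Gamma}\,u^0g&u^0s\end{pmatrix}.\tag{20}$$

Its second row and column are indexed by the open channels. A step chooses $d\in O$ uniformly and closes it with its Haar matrix $v\in U(n)$:

$$\mathbb G'=\mathbb G_{\bullet\bullet}+\mathbb G_{\bullet d}\,U\,\mathbb G_{d\bullet},\qquad U=v(1-Zv)^{-1},\qquad Z=S_{dd}.\tag{21}$$

Here $\bullet$ denotes all indices other than $d$. When every block is closed, $G=g-2i\Gamma gu(1-su)^{-1}g$, which by (3) is the exact Green's function. The matrix

$$\mathbb U=\begin{pmatrix}1-2i\eta G&\sqrt{2\eta}\,L\\-i\sqrt{2\eta}\,R&S\end{pmatrix}$$

is initially unitary and obeys the same rule (21), so it stays unitary. Closing also preserves the initial bound $\|S\|^2\le1-c\eta$.

Write $J=J_a$ and $Y=i(G-G^*)$ at every stage, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. For open blocks $b,b'$, redefine

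$$P_{bb'}=\frac{\|S_{bb'}\|_2^2}{n},\quad\mathcal K=1-P,\quad\alpha_b={\rm tr}(RJR^*)_{bb},\quad\beta_b={\rm tr}(L^*JL)_{bb}.$$

The probe potentials and the quantity that we follow are

$$\phi=\mathcal K^{-1}\alpha/n,\qquad\psi=(\mathcal K^T)^{-1}\beta/n,\qquad\mathcal E={\rm tr}(JYJY)+2(\beta,\phi).\tag{22}$$

Initially $\phi$ is the same on all blocks of a site, and $\mathcal E=N\mathcal E_0$. At the end, $\mathcal E$ is the exact Kubo form. At all stages $\mathcal E\le CN\eta^{-3}\|a\|^2$.

We regard functions on $O$ as matrices that are scalar on each block, and put

$$X=\mathbb G(J\oplus\phi)\mathbb G^*-0\oplus\phi,\qquad\tilde X=\mathbb G^*(J\oplus\psi)\mathbb G-0\oplus\psi .$$

The equations for $\phi$ and $\psi$ say that ${\rm tr}X_{bb}={\rm tr}\tilde X_{bb}=0$ for all $b\in O$. Define the local energies $e_d=\sum_{b\in O}\|X_{db}\|_2^2$, and similarly $\tilde e_d$. They satisfy

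$$\sum_de_d\le\mathcal E,\qquad\sum_d\tilde e_d\le\mathcal E.\tag{23}$$

To see this, let $\hat R$ be the column with entries $-i\sqrt{2\eta}\,G$ and $-iR$, and let $\hat L$ be the row $(-i\sqrt{2\eta}\,G,\ L)$. Unitarity gives $\hat R^*\hat R=Y$ and $\mathbb U^*\hat R=-\hat L^*$. Hence $W=\hat RJ\hat R^*+\mathbb U(0\oplus\phi)\mathbb U^*$ satisfies $\|W\|_2^2=\mathcal E+\|\phi\|_2^2$. Its open diagonal blocks have the same traces as those of $\phi$, so $\|W-0\oplus\phi\|_2^2=\mathcal E$. The open part of $W-0\oplus\phi$ coincides with that of $X$. This proves the first bound, and the second is its adjoint version.

Now close one block, keeping arbitrary potentials $\phi,\psi$ fixed on the other blocks. With $T=(1,\ \mathbb G_{\bullet d}U)$ one has $T\mathbb G=(\mathbb G',\ \mathbb G_{\bullet d}Uv^*)$, and therefore $X'=TXT^*$. The residual currents $r_b={\rm tr}X'_{bb}-{\rm tr}X_{bb}$ thus satisfy, for any test function $f$ on the remaining blocks,

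$$(f,r)=2\,{\rm Re}\,{\rm tr}(UX_{d\bullet}fS_{\bullet d})+{\rm tr}(UX_{dd}U^*S_{\bullet d}^*fS_{\bullet d}).\tag{24}$$

The residuals $\tilde r$ of $\tilde X$ obey the adjoint formula. Put $F={\rm tr}[(J\oplus\psi)X]$. The identity $U^*(1-Z^*Z)U=1+ZU+U^*Z^*$ gives

$$F'-F={\rm tr}(UX_{dd}U^*\tilde X_{dd})+2\,{\rm Re}\,{\rm tr}\big(U[X(J\oplus\psi)\mathbb G]_{dd}\big).\tag{25}$$

Expanding $F$, we find

$$F={\rm tr}(JGJG^*)+(\beta,\phi)+(\psi,\alpha)-n(\psi,\mathcal K\phi).$$

It is stationary at (22), where it equals $\frac12\mathcal E+{\rm Re}\,{\rm tr}(JGJG)$. Readjusting the potentials after the step adds $(\tilde r,\mathcal K'^{-1}r)/n$. Averaging over the overall phase of $v$ gives $\mathbb E_vU=0$ and leaves ${\rm tr}(JGJG)$ unchanged. Hence

$$\mathbb E_v(\mathcal E'-\mathcal E)=2\,\mathbb E_v\Big[{\rm tr}(UX_{dd}U^*\tilde X_{dd})+\frac1n(\tilde r,\mathcal K'^{-1}r)\Big].\tag{26}$$

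To estimate these averages we use the logarithmic Sobolev inequality on $U(n)$, which holds with constant $6/n$ in the Hilbert–Schmidt metric [15]. It gives ${\rm Var}f\le Cn^{-1}\mathbb E|\nabla f|^2$. It also gives gaussian tails, with variance $Cl^2/n$, for functions of Lipschitz constant $l$.

Suppose that $\|Z\|\le\frac12$. Then $\|U\|\le2$, and $U$ has Lipschitz constant at most $4$. Its matrix elements between unit vectors therefore have variance at most $C/n$, so for $W\ge0$

$$\mathbb E_v\,UWU^*\le\frac Cn\,{\rm tr}W,\qquad \mathbb E_v\,U^*WU\le\frac Cn\,{\rm tr}W.\tag{27}$$

For hermitian $X_0$ and $W$ with ${\rm tr}X_0=0$, the quantity $t(W)={\rm tr}(UX_0U^*W)$ satisfies the stronger bound

$$|\mathbb E_v\,t(W)|\le Cn^{-2}\|X_0\|_2\|W\|_2.\tag{28}$$

Indeed, left invariance of the Haar measure gives the Schwinger–Dyson equation

$$\mathbb E_v\big[{\rm tr}(1+UZ)\;t(W)\big]=\mathbb E_v\big[t(1)\;{\rm tr}((1+Z^*U^*)W)\big].$$

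By the variance bound and (27), the standard deviations of the four factors are at most constant multiples of $1$, $\|X_0\|_2\|W\|_2/n$, $\|X_0\|_2/\sqrt n$ and $\|W\|_2/\sqrt n$, in this order. Thus

$$n\,\mathbb E_vt(W)={\rm tr}W\;\mathbb E_vt(1)+O(\|X_0\|_2\|W\|_2/n).$$

For $W=1-Z^*Z$ the left side vanishes, by the identity preceding (25). This gives $\mathbb E_vt(1)=O(n^{-3/2}\|X_0\|_2)$, and (28) follows.

Let $\mathcal K_s$ be the symmetric part of $\mathcal K$. We call a state *regular* if, for all open $b,b'$ and $\varrho=\delta_b+\delta_{b'}$,

$$\|S_{bb'}\|\le\theta=c_1\Lambda^{-1},\qquad\big(\varrho,(\mathcal K_s^{-1}-1)\varrho\big)\le\theta'=c_2\Lambda^{-4}.\tag{29}$$

Since $\mathcal K_s^{-1}$ is a series with nonnegative terms, this implies $P_{bb'}\le\theta'$ and $(\mathcal K_s^{-1})_{bb}\le2$. We choose $n$ within a factor two of $c_3N\Lambda^{-5}$. The constants $c_1,c_2,c_3$, and the constant $c$ in the condition $\Lambda\le cN^{1/10}$, are taken small in this order. In particular, $n/\Lambda^5$ is as large as we wish.

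In a regular state define $|r|_*^2=(r,\mathcal K_s^{-1}r)$, with $r$ extended by zero at $d$. If ${\rm tr}X_{dd}=0$, then

$$\mathbb E_v|r|_*^2\le Ce_d/n,\qquad v\mapsto r\ \text{ has Lipschitz constant }C\sqrt{e_d}\ \text{ in }|\cdot|_*.\tag{30}$$

To prove this, write $|r|_*^2=\mathbb E_f(f,r)^2$, where $f$ is gaussian with covariance $\mathcal K_s^{-1}$. The gradient of (24) with respect to $v$ is at most $C(\|X_{d\bullet}f\|_2+\|X_{dd}U^*S^*_{\bullet d}f\|_2)$. Since $\mathbb E_ff_b^2\le2$, its mean square over $f$ is at most $Ce_d$. This bounds both the Lipschitz constant and the variance. By (28), the $v$-average of (24) has mean square at most $Ce_d/n^3$ over $f$. The same bounds hold for $\tilde r$.

We next compare $\mathcal K'$ with the Schur complements $\bar{\mathcal K}$ and $\mathcal M$ obtained by eliminating $d$ from $\mathcal K$ and $\mathcal K_s$. The Dirichlet principle gives $\bar{\mathcal K}_s\ge\mathcal M$.

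Take $J=0$ and $\phi=f$, except that $\phi_d$ is adjusted to make ${\rm tr}X_{dd}=0$. Since $P_{dd}\le\frac14$, the adjustment is at most $\frac43\sqrt{e_d/n}$, and it increases $e_d$ by at most a constant factor. The matrix $\mathcal N=\mathcal K'-\bar{\mathcal K}$ then acts as $\mathcal Nf=-r/n$. Similarly, $\mathcal N^Tf=-\tilde r/n$.

For the gaussian $f$ above, $\mathbb E_fe_d\le Cn$. By (30), $\|\mathcal M^{-1/2}\mathcal N\mathcal M^{-1/2}\|_2$ has mean at most $C/n$ and Lipschitz constant at most $C/\sqrt n$. Consequently, except with probability $e^{-cn^2}$,

$$\mathcal K'_s\ge\mathcal M+\mathcal N_s\ge\tfrac12\mathcal M .\tag{31}$$

We can now show that the state remains regular. By the usual net argument, all $n\times n$ blocks of all $u_x^0$ have norm at most $C\sqrt{n/N}$, except with probability $e^{C\Lambda-n}$. Initially, then, $\|S_{bb'}\|\le\theta/2$. Also $P_{bb'}\le C(n/N)w_{xy}$ for blocks at the sites $x,y$, and summing $P$ over the blocks of either site gives $w_{xy}$. Therefore

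$$(\mathcal K_s^{-1}-1)_{bb'}\le C\frac nN\,(1-w_s)^{-1}_{xy}\le C\frac{n\Lambda}N\le\frac{\theta'}8,$$

where we used $1-w_s\ge c(\eta-\Delta)$. We stop the process at the first irregular state. There are at most $e^{C\Lambda}$ steps, and the sum of $1/|O|$ over all steps is at most $C\Lambda$.

Fix $b,b'$, and follow the two quantities in (29) until one of these blocks is closed. The block $S_{bb'}$ is a matrix martingale, with increments $S_{bd}US_{db'}$ of norm at most $2\theta^2$. By (27) and $\|S\|\le1$, both of its conditional variances are at most $C\theta'/|O|$ per step.

The matrix Freedman inequality [16] applies to $n\times n$ martingales with increments bounded by $l$ and both total conditional variances bounded by $l'$. It bounds the probability of ever moving by $t$ by $2n\exp[-t^2/(2l'+2lt/3)]$. Thus $S_{bb'}$ moves by $\theta/2$ with probability at most

$$2n\exp\big[-c\,\theta^2/(\theta'\Lambda+\theta^3)\big].$$

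For the second quantity put $f=\mathcal K_s^{-1}\varrho$, so that $|f_b|\le4$ and $(f,\mathcal Kf)\le8$. When (31) holds, expanding $(\mathcal M+\mathcal N_s)^{-1}$ to second order shows that $(\varrho,\mathcal K_s^{-1}\varrho)$ increases by at most

$$\xi=\frac{(f,r)}n+\frac{|r|_*^2+|\tilde r|_*^2}{n^2}.$$

Let $t_d=(e_d+\tilde e_d)/n$, computed from $f$ with $J=0$. Since $\|SfS^*-f\|_2^2\le2n(f,\mathcal Kf)$, and likewise for $S^*$, we have $\sum_dt_d\le C$.

By (25) and (28), the first term of $\xi$ has mean at most $Ct_d/n^2$. By (24), its Lipschitz constant is at most $C\sqrt{t_d/n}$. By (30), $|r|_*/n$ and $|\tilde r|_*/n$ obey the same Lipschitz bound and have mean square at most $Ct_d/n^2$. Hence $\mathbb E_ve^{n\xi}\le1+Ct_d$, and averaging over $d$ gives $1+C/|O|$. By the maximal inequality for supermartingales, the sum of the $\xi$ ever exceeds $\theta'/2$ with probability at most $e^{C\Lambda-n\theta'/2}$.

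With our choice of constants, each of these probabilities is at most $e^{-C_1\Lambda}$, with $C_1$ as large as we wish. A union bound over pairs and steps shows that the process stops early with probability at most $e^{-10\Lambda}$.

We return to (26). In a regular state, (28) bounds its first term by $Cn^{-2}(e_d+\tilde e_d)$. When (31) holds, the energy estimate gives $|(\tilde r,\mathcal K'^{-1}r)|\le2|\tilde r|_*|r|_*$, so (30) yields the same bound for the second term. On the exceptional event we use $\|\mathcal K'^{-1}\|\le C/\eta$, which costs only a factor $\eta^{-1}e^{-cn^2}\le1$. Averaging over $d$ and using (23), we obtain

$$\big|\mathbb E_{d,v}(\mathcal E'-\mathcal E)\big|\le\frac{C\,\mathcal E}{n^2|O|}.\tag{32}$$

The mean of the stopped process therefore differs from $N\mathcal E_0$ by a relative amount at most $C\Lambda/n^2\le C\Lambda^{11}/N^2$. On the event of early stopping we use $\mathcal E\le CN\eta^{-3}\|a\|^2$. This proves (19).

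It remains to pass to the infinite system. By the Combes–Thomas estimate [17], the kernels of the exact form and of (9) are at most $CN\eta^{-2}e^{-c\eta|x|}$. They feel a distant boundary only at the same exponential rate. Apply (19) to $\cos(k\cdot x)$ and $\sin(k\cdot x)$ on the horizontal bonds of a square of side $e^{8\Lambda}$, centred in a sample twice as large. Add the two results, average over the field and divide by the area. The boundary error is $O(N\eta^{-5}e^{-8\Lambda})$, so

$$|\sigma(k,\eta)-N\sigma_L(k,\eta)|\le C\Lambda^{11}N^{-1}\,[1+\sigma_L(k,\eta)].\tag{33}$$

Combining (33) with (16) gives (6). Combining it with (18) gives (7), since $\sigma_L\le C\Lambda$ and $\Lambda^{12}/N^2\to0$. This completes the proof.

The result has a simple interpretation. A transverse electric field is accompanied by a time-dependent magnetic field, which couples to the random magnetization $M_x$ and drives the density out of equilibrium. The density relaxes by diffusion, and the return probability in two dimensions supplies the factor $t^{-1}$. The diagrams of [2] keep only the diamagnetic part of the current $I_x$, and so replace $\mathcal S(k)$ by a multiple of $\gamma/(k^2+\mu^2)$. The full current is a curl, so the amplitude vanishes at $k=0$, as found in [5]. It survives at nonzero transverse wave vector, and the limits $k\to0$ and $\eta\to0$ do not commute.

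We should also state the limits of the argument. It requires many orbitals and the impurity ensemble (3), although $\Gamma>0$ is arbitrary. The continuum model without impurities is not covered. The tail is established on every time scale in the range, but in the smoothed sense of (7) and not pointwise in $t$. At $k=0$, the term $N\eta^\delta$ in (6) is consistent with the $t^{-2}$ tail of [3], whose amplitude we have not derived. The term $\Lambda^{11}/N$ has the order in $N$ of two-loop weak localization. Some upper limit on the time is to be expected, since localization should set in at $\ln t\sim N^2$ [6]. The exponents $1/10$ and $11$ are not optimized.

In conclusion, for the model (1) we have proved that a random magnetic field of any strength produces a positive $t^{-1}$ tail in the transverse current-current correlation function, with amplitude $N\mathcal S(k)/4\pi\sigma_0$. We have also proved that the uniform conductivity remains at its ladder value, up to corrections of two-loop size, over a stretched exponentially long range of times.
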